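\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bmu}{\bar\mu}

\title{A Nearly Optimal Time Algorithm for Lossy Population Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the running time and the number of samples needed for lossy population recovery, up to logarithmic factors, for every fixed retention rate $\mu>0$ and every string length $n$. The task is to learn a distribution on $\{0,1\}^n$ to pointwise error $\eps$ from samples whose coordinates are erased independently with probability $1-\mu$. Our algorithm runs in time $\widetilde O(n\,\eps^{-2\max\{1,(1-\mu)/\mu\}})$, which is nearly linear in the size of its input. Earlier algorithms with this number of samples were slower by a factor of $1/\eps$. When $n\ge\ln^2(1/\eps)$, every algorithm must read essentially this many symbols. On shorter strings fewer samples can suffice. We find the exact number up to logarithmic factors, and attain it in nearly linear time as well. The main idea is to reweight the samples along the tree of prefixes so that a typical sample visits only a few branches.
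\end{abstract}

\section{Introduction}

\subsection{Background and Our Results}

Population recovery, introduced by Dvir, Rao, Wigderson and Yehudayoff \cite{DRWY}, asks for the composition of a population whose members are seen only in fragments. A convenient picture, taken from \cite{PSW}, is a poll with $n$ yes-or-no questions in which respondents skip questions at random. The pollster wants the frequency of every complete list of answers, although she may never see one.

Formally, there is an unknown distribution $\pi$ on $\{0,1\}^n$ and a known \emph{retention rate} $\mu\in(0,1]$. A sample is generated in two steps:
\begin{itemize}
\item A hidden string $a$ is drawn from $\pi$.
\item Independently, each bit of $a$ is shown with probability $\mu$, and otherwise appears as `?'.
\end{itemize}
We call the result a \emph{lossy copy} of $a$ at rate $\mu$. An algorithm must list some strings with estimates of their probabilities. Unlisted strings get the estimate $0$, and all $2^n$ estimates must be correct to within $\eps$.

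Dvir et al.\ \cite{DRWY} and Batman et al.\ \cite{BIMP} solved the problem in polynomial time when $\mu$ is not too small. Wigderson and Yehudayoff \cite{WY} handled every $\mu$ in time quasi-polynomial in the support size. Moitra and Saks \cite{MS} gave the first polynomial time algorithm for every $\mu$, with time and sample bound $(n/\eps)^{(2/\mu)\log(2/\mu)+O(1)}$. De, O'Donnell and Servedio \cite{DOS} improved this to $\mathrm{poly}(n,\eps^{-1/\mu})$. Independently, Polyanskiy, Suresh and Wu \cite{PSW} showed that
\[
O\big(\eps^{-2\max\{1,r\}}\log(n/\eps)\big),\qquad r=\frac{1-\mu}{\mu},
\]
samples suffice, and that this is tight up to logarithmic factors for sufficiently long strings (see also \cite{PW}).

These results leave the running time open. The sample-efficient algorithms keep about $1/\eps$ candidate prefixes and compare every sample with every candidate. Even the incremental implementation of Flammia and O'Donnell \cite{FO}, given for $\mu\ge1/2$, takes $1/\eps$ times as long as reading the data. They also leave open the exponent of the sample complexity when $n$ is of order $\log(1/\eps)$. We settle both questions. Put $\ell=\ln(1/\eps)$ and
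\begin{equation}\label{eq:N}
G_\mu(\rho)=\sup_{\psi\ge0}\frac{\cosh^{2+2\rho}\psi}{1+\mu\sinh^2((1+\rho)\psi)},
\qquad
N=N_\mu(n,\eps)=\inf_{\rho\ge1}\ \eps^{-2\rho}\,G_\mu(\rho)^n .
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\mu\in(0,1]$. The following hold for all $n\ge1$ and $0<\eps\le\eps_0(\mu)$.
\begin{enumerate}
\item[(a)] There is an algorithm for lossy population recovery that uses $N\ell^{O(1)}\log 2n$ samples, runs in time $nN\ell^{O(1)}\log 2n$, and succeeds with probability at least $1-\eps/n$.
\item[(b)] Every algorithm that estimates $\pi(0^n)$ to within $\eps$ with probability $2/3$ must, in the worst case, use $N/\ell^{O(1)}$ samples and read $nN/\ell^{O(1)}$ of their symbols. This holds even if it chooses the symbols adaptively.
\end{enumerate}
\end{theorem}

Unless the strings are very short, $N$ is simply a power of $1/\eps$.

\begin{theorem}\label{thm:value}
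We always have $N\le\eps^{-2\max\{1,r\}}$, with equality up to a constant factor if $\mu\ge1/2$ or $n\ge\ell^2/2$. In these cases the time complexity of lossy population recovery is therefore $\widetilde\Theta(n\,\eps^{-2\max\{1,r\}})$.
\end{theorem}

For example, when $\mu\ge1/2$ the time drops from $\widetilde O(n/\eps^3)$ to $\widetilde\Theta(n/\eps^2)$. At the other extreme, if $\mu<1/2$ and $n\le\log_2(1/\eps)$, then $N=\eps^{-2}(4\mu(1-\mu))^{-n}$.

Throughout, implied constants, including those in exponents, may depend on $\mu$, and $\eps$ is small enough in terms of $\mu$. A tilde hides factors polylogarithmic in $n/\eps$. Time is counted in arithmetic operations, with elementary functions and biased coin tosses at unit cost. We treat as exact a few real parameters that depend only on $n,\mu,\eps$ and can be found by bisection.

\subsection{Soft Conditioning}

The reduction of \cite{DRWY} grows a tree of prefixes. It estimates the probability $\pi(x)$ that the hidden string begins with $x$, and it extends $x$ only if the estimate is at least $\eps/2$. We would like to send each sample down only a few branches of this tree. The difficulty is that a sample with a `?' in the next position is relevant to both children. We could insist on seeing the bit, in the spirit of partial identification \cite{WY}, but each such demand loses a constant fraction of the data.

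Our solution is to insist only partially. Take $\mu=1/2$, and give each sample a weight, initially $1$. To pass to the child $xb$ with \emph{strength} $s\in[0,1]$, multiply the weight by $1+s$ if the sample shows the bit $b$, and by $1-s$ otherwise. On average, strings that have the bit $b$ keep their weight, and the others are scaled by $1-s$. So the probability we want is unchanged, while the mean weight $L_x$ falls.

Suppose that a fraction $p\le1/2$ of the weight at $x$ belongs to strings with the minority bit. Use strength $1$ for the minority child and strength $p$ for the majority child. Their mean weights are $pL_x$ and $(1-p^2)L_x$, and
\[
p^2+(1-p^2)^2\le1 .
\]
Hence $\sum_xL_x^2\le1$ on each level of the tree. The second moment of the weight is at most $L_x\prod_j(1+s_j^2)$, which stays at most $1$ because $2p\le1$ and $(1-p^2)(1+p^2)\le1$. Now round weights below $1/L_x$ to $0$ or $1/L_x$ without bias; this is the ``Russian roulette'' of Monte Carlo simulation. It adds at most $1$ to the second moment, and only an $L_x^2$ fraction of the samples survives at $x$. So a sample survives at no more than one node per level on average.

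To turn this into an algorithm we must round as we descend, and we must keep errors from accumulating over $n$ levels. For short strings we also need better estimators, and the weights must simulate a higher retention rate. The simple rule above then gives too much variance, so we choose the strengths by minimizing a potential that combines the first two moments. Section~\ref{sec:par} fixes the parameters, Section~\ref{sec:inv} constructs the estimators, and Section~\ref{sec:low} proves the lower bound. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:split} proves the inequality behind the potential.

\section{A Change of Retention Rate}\label{sec:par}

Let $\mu<1/2$, and define $\theta^*>0$ by $\cosh2\theta^*=r$. For $\theta\in[0,\theta^*]$ let $\rho\ge1$ be the unique solution of
\[
hc=r,\qquad\text{where}\quad h=\frac{\sinh\rho\theta}{\sinh\theta},\quad c=\cosh\phi,\quad\phi=(1+\rho)\theta .
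\]
At $\theta=0$ we read $h=\rho$. Note that $1\le\rho\le h\le r$. Put
\[
\nu=\frac1{1+h},\qquad
\chi=\frac{\nu^2}{\mu}+\frac{(1-\nu)^2}{1-\mu},\qquad
H=\sup_{\psi\ge0}\frac{\cosh^{1+\rho}\psi}{1-\nu+\nu\cosh((1+\rho)\psi)} .
\]
Then $\mu\le\nu\le1/2$ and $\chi,H\ge1$. The algorithm will simulate rate $\nu$, at the cost of a factor $\chi$ per coordinate in the second moment.

Let $u(\theta)=\theta\tanh\theta-\ln\cosh\theta$, which increases from $0$ to $\ln2$ on $[0,\infty)$. Call $\theta$ \emph{critical} for $(n,\eps)$ if it is the largest number in $[0,\theta^*]$ with $nu(\theta)\le\ln(1/\eps)$. For the critical $\theta$, either $\rho=1$ or $e^{-nu(\theta)}=\eps$.

\begin{lemma}\label{lem:par}
The supremum defining $G_\mu(\rho)$ is attained at $\psi=\theta$ and equals $\chi H^2$. If $\theta$ is critical, then $N=\eps^{-2\rho}\chi^nH^{2n}$.
\end{lemma}

\begin{proof}
The derivative of the ratio defining $H$ has the sign of $h\sinh\psi-\sinh\rho\psi$. Since $\sinh\rho\psi/\sinh\psi$ is nondecreasing, that ratio is largest at $\psi=\theta$. By Cauchy--Schwarz,
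\[
(1-\nu+\nu C)^2\le\chi\,(1-\mu+\mu C^2),
\]
with equality at $C=r/h=c$. Taking $C=\cosh((1+\rho)\psi)$ proves the first statement.

For any $\rho'\ge1$, bound $G_\mu(\rho')$ from below by taking $\psi=\phi/(1+\rho')$. The function $\lambda\mapsto\lambda\ln\cosh(\phi/\lambda)$ is convex and has derivative $-u(\theta)$ at $\lambda=1+\rho$. So $\ln G_\mu(\rho')\ge\ln G_\mu(\rho)-2(\rho'-\rho)u(\theta)$. Replacing $\rho$ by $\rho'$ in \eqref{eq:N} therefore adds at least $2(\rho'-\rho)(\ell-nu(\theta))$ to the logarithm. This is nonnegative when $\theta$ is critical.
\end{proof}

If $n\le\log_2(1/\eps)$, then $\theta^*$ is critical, so $\rho=H=1$ and $\nu=1/2$. This gives the value of $N$ quoted in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:value}]
If $\mu\ge1/2$, then $\cosh^4\psi\le1+\mu\sinh^22\psi$, so $G_\mu(1)=1$. As $G_\mu\ge1$ always, $N=\eps^{-2}$.

If $\mu<1/2$, Lemma~\ref{lem:par} with $\theta=0$ gives $G_\mu(r)=1$, so $N\le\eps^{-2r}$. Conversely, for any $\rho\ge1$ and $z\ge0$, taking $\psi=z/(1+\rho)$ gives $\ln G_\mu(\rho)\ge z^2/(1+\rho)-\mu z^2-O(z^4)$, uniformly in $\rho$. With $nz^2=2\ell/\mu^2$, the AM--GM inequality yields
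\[
2\rho\ell+n\ln G_\mu(\rho)\ge2\ell\Big(\rho+\frac1{\mu^2(1+\rho)}-\frac1\mu\Big)-O(\ell^2/n)\ge2r\ell-O(\ell^2/n).
\]
The statement about time then follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Local Inverses}\label{sec:inv}

We use the robust local inverses of \cite{DRWY,MS}, except that ours may count the visible zeros as well as the visible ones.

\begin{definition}
A function $g$ on $\{0,1,?\}^n$ is a \emph{$\delta$-local inverse} at rate $\nu$ if $|\E g(z)-\one[a=0^n]|\le\delta$ for every $a$, where $z$ is a lossy copy of $a$ at rate $\nu$. Its \emph{sensitivity} is $\|g\|_\infty$.
\end{definition}

For long strings we take $\theta=0$ and use the following known result.

\begin{fact}[{\cite[Sections 2 and 3.1]{PSW}}]\label{fact:psw}
Let $0<\nu\le1/2$, $\rho=(1-\nu)/\nu$, $0<\delta<1$ and $D\in\mathbb N$. There is a function $g:\{0,\dots,D\}\to\mathbb R$ with $\|g\|_\infty\le\delta^{1-\rho}$ and $|\E g(\mathrm{Bin}(d,\nu))-\one[d=0]|\le\delta$ for all $d\le D$.
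\end{fact}

Indeed, it is shown there that some $g$ makes the largest bias plus $t\|g\|_\infty$ at most $t^{1/\rho}$; take $t=\delta^\rho$. Such a $g$ is found by a linear program with $O(D)$ variables and constraints.

For short strings we use the discrete Chebyshev polynomials. Williamson \cite{W21,W26} has used them, and their behavior under hypergeometric sampling, to study marginals of symmetric distributions. For $0\le k\le m$ let
\[
Q_k(d;m)=\sum_{i=0}^k(-1)^i\binom ki\binom{k+i}i\frac{\binom di}{\binom mi},
\qquad
B_k(m)=\frac{(2k+1)\,m!^2}{(m+k+1)!\,(m-k)!},
\]
and let $B_k(m)=0$ for $k>m$. Then $Q_k(0;m)=1$, and the classical orthogonality relation \cite[Section 1.5]{KS} reads
\begin{equation}\label{eq:orth}
\sum_{d=0}^mQ_k(d;m)Q_{k'}(d;m)=\frac{\one[k=k']}{B_k(m)} .
\end{equation}
In particular $|Q_k(d;m)|\le B_k(m)^{-1/2}$. Let $j$ be the number of ones in a uniformly random set of $m$ positions of a string of length $n$ and weight $d$. Since $\E\binom ji/\binom mi=\binom di/\binom ni$,
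\begin{equation}\label{eq:hyp}
\E\,Q_k(j;m)=Q_k(d;n)\qquad(k\le m).
\end{equation}

In this section and the next, $\lesssim$ and $\approx$ hide factors $(2n)^{O(1)}$. Put $E_k(m)=\inf_{\psi\ge0}e^{-k\psi}\cosh^m\psi$. For $k<m$ the infimum is attained where $\tanh\psi=k/m$, and it equals $e^{-mu(\psi)}$. Stirling's formula gives
\begin{equation}\label{eq:stir}
B_k(m)\approx E_k(m)^2\qquad(k\le m\le n).
\end{equation}

\begin{lemma}\label{lem:inv}
Take any $\theta\in[0,\theta^*]$ and $0<\delta<1$. For every length up to $n$ there is an explicit $\delta$-local inverse at rate $\nu$ with sensitivity $\lesssim H^n\delta^{1-\rho}$. It depends only on the numbers of visible zeros and ones.
\end{lemma}

\begin{proof}
Since $H\ge1$, it suffices to treat length $n$. Let $P(m)=\Pr[\mathrm{Bin}(n,\nu)=m]$. We first find, for each $k\le n$, an integer $m_k\in[k,n]$ with
\begin{equation}\label{eq:mk}
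P(m_k)E_k(m_k)\gtrsim\inf_{\psi\ge0}e^{-k\psi}(1-\nu+\nu\cosh\psi)^n\ge H^{-n}E_k(n)^{1+\rho}.
\end{equation}
The second inequality follows from the definition of $H$ on replacing $\psi$ by $(1+\rho)\psi$. For the first, if $k=n$ take $m_k=n$; both sides equal $(\nu/2)^n$. Otherwise let $\psi$ attain the infimum and set $m^*=n\nu\cosh\psi/(1-\nu+\nu\cosh\psi)$. Stationarity says that $k=m^*\tanh\psi$. For $m_k=\lceil m^*\rceil$ we get $E_k(m_k)\ge E_k(m^*)=e^{-k\psi}\cosh^{m^*}\psi$. Stirling's formula gives $P(m_k)\approx(1-\nu+\nu\cosh\psi)^n\cosh^{-m^*}\psi$, which proves \eqref{eq:mk}.

Let $I$ be the set of $k$ with $B_k(n)^{1/2}\ge\delta/(n+1)$. If $z$ has $m$ visible symbols, of which $j$ are ones, put
\[
g(z)=\sum_{k\in I:\ m_k=m}\frac{B_k(n)}{P(m)}\,Q_k(j;m).
\]
By \eqref{eq:hyp}, on a string of weight $d$ its mean is $\sum_{k\in I}B_k(n)Q_k(d;n)$. By \eqref{eq:orth}, the same sum over all $k\le n$ is $\one[d=0]$. Each omitted term has absolute value at most $\delta/(n+1)$, so $g$ is a $\delta$-local inverse. By \eqref{eq:stir} and \eqref{eq:mk}, each term of $g$ has absolute value $\lesssim H^nE_k(n)^{1-\rho}\lesssim H^n\delta^{1-\rho}$.
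\end{proof}

\section{The Lower Bound}\label{sec:low}

The same polynomials give hard instances on short strings. We then hide a short string inside a long one.

\begin{lemma}\label{lem:low}
If $\mu<1/2$ and $n\le\ell^2$, then estimating $\pi(0^n)$ to within $\eps$ with probability $0.55$ requires $N/\ell^{O(1)}$ samples.
\end{lemma}

\begin{proof}
Let $\eps_1=(2n)^C\eps<1$ for a large constant $C$. Let $\theta$ be critical for $(n,\eps_1)$, and let $k=\lceil n\tanh\theta\rceil\in[1,n]$. By Stirling's formula, $B_k(n)\approx e^{-2nu(\theta)}\ge\eps_1^2$. So for large $C$ we have $B_k(n)\ge9\eps^2(n+1)^2$. Hence
\[
\frac1{n+1}\qquad\text{and}\qquad\frac1{n+1}+3\eps\,Q_k(d;n)
\]
are both probability distributions on weights $d\in\{0,\dots,n\}$. Let $\pi_0$ and $\pi_1$ be the corresponding permutation-invariant distributions on strings. They differ by $3\eps$ at $0^n$.

Condition on the set of visible positions, and let $m$ be its size. Under $\pi_0$ the number $j$ of visible ones is uniform on $\{0,\dots,m\}$, and the likelihood ratio of the sample is $1+3\eps(n+1)\E_{\pi_0}[Q_k(d;n)\mid j]$. Expand this in the basis $Q_{k'}(j;m)$. By \eqref{eq:orth} and \eqref{eq:hyp}, only the terms $k'=0$ and $k'=k$ occur. Averaging over $m\sim\mathrm{Bin}(n,\mu)$, the chi-squared divergence between the two laws of a sample is $9\eps^2\,\E[(m+1)B_k(m)]/B_k(n)^2$.

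By \eqref{eq:stir} and Lemma~\ref{lem:par},
\[
\E\,B_k(m)\lesssim e^{-2k\phi}(1+\mu\sinh^2\phi)^n\le G_\mu(\rho)^{-n}e^{-2(1+\rho)nu(\theta)} .
\]
Either $\rho=1$ or $e^{-nu(\theta)}=\eps_1$, so the divergence is $\lesssim\eps^2\eps_1^{2\rho-2}G_\mu(\rho)^{-n}\lesssim1/N$. Distinguishing two laws with constant advantage takes at least a constant times the reciprocal of their chi-squared divergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $n_0=\min\{n,\lfloor\ell^2\rfloor\}$ if $\mu<1/2$, and $n_0=1$ otherwise. At length $n_0$, success probability $0.55$ requires $N_\mu(n,\eps)/\ell^{O(1)}$ samples. For $\mu<1/2$ this follows from Lemma~\ref{lem:low} and the bounds on $N$ in Theorem~\ref{thm:value}. For $\mu\ge1/2$ it is the usual bound for estimating the bias of a coin.

Mark off $n_0$ blocks of length $T=\lfloor n/n_0\rfloor$. Given a short string, put its $i$th bit at a uniformly random \emph{secret} position of block $i$, and put zeros everywhere else. The secret positions are chosen independently, and afresh for every sample. This turns a distribution on $\{0,1\}^{n_0}$ into one on $\{0,1\}^n$ with the same probability of the zero string. A long sample can be simulated from a short one, which proves the sample bound.

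Moreover, the short sample is needed only if a secret position is read. Suppose that an algorithm reads at most $R$ symbols. Over all samples, it reads more than half of at most $2R/T$ blocks. As long as at most half of a block has been read and its secret position has not been hit, the next read in it hits with probability at most $2/T$. So the expected number of secret positions read is at most $4R/T$. Stopping after $40R/T$ short samples loses at most $0.1$ in success probability. Hence $40R/T\ge N/\ell^{O(1)}$.
\end{proof}

\section{Weighted Branch and Prune}\label{sec:alg}

We may assume $\mu\le1/2$, since we can erase further bits and $N$ is the same for all $\mu\ge1/2$. Put
\[
\kappa=\ell^{-2},\qquad\xi=\ell^{-6},\qquad\bmu=\frac{\mu-\kappa}{1-\kappa}<\frac12 .
\]
From now on the parameters of Section~\ref{sec:par} are those of the rate $\bmu$. We take $\theta$ critical if $n\le\ell^2$, and $\theta=0$ otherwise. In both cases
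\begin{equation}\label{eq:budget}
\eps^{-2\rho}\chi^nH^{2n}=O(N).
\end{equation}
In the first case this follows from Lemma~\ref{lem:par} and $G_{\bmu}\le(\mu/\bmu)G_\mu$. In the second, $\chi=H=1$ and $\rho=(1-\mu)/\mu+O(\kappa)$, so it follows from the bounds on $N$ in Theorem~\ref{thm:value}. We also write
\[
\gamma=2\rho-1,\qquad\alpha=\frac{\nu}{\bmu\chi},\qquad\Gamma=1+\alpha(h-1),\qquad A(s)=1+2(\alpha-1)s+\Gamma s^2 .
\]
Substituting $\bmu=1/(1+hc)$ gives
\begin{equation}\label{eq:ids}
\chi=1+\frac{h(c-1)^2}{c(1+h)^2},\qquad
\alpha=\frac{c(1+h)}{c+h}\ge1,\qquad
\Gamma=\frac{h(1+ch)}{c+h},\qquad
1-\frac1\chi=\frac{(\alpha-1)^2}{\Gamma}.
\end{equation}

\subsection{Weights and a Potential}

To \emph{round $w$ at level $W$} is to leave $w$ alone if $w\ge W$, and otherwise to replace it by $W$ with probability $w/W$ and by $0$ with the remaining probability. This preserves the mean and adds at most $W\,\E w$ to the second moment. The result is nonzero with probability at most $\E w/W$.

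A \emph{node} is a prefix $x\in\{0,1\}^i$ together with labels. Some of its positions are \emph{marked}. A marked position $j$ has a strength $s_j\in[0,1]$ and a \emph{scale} $\Lambda_j$, which is a power of two. An unmarked position has strength $s_j=0$. A node is marked if its last position is, and then it has the scale of that position. The root is marked and has scale $1$.

At the node $x$, a sample $y$ has a weight $w\ge0$ and a string $z\in\{0,1,?\}^i$. Start with $w=1$. For $j=1,\dots,i$, with $s=s_j$ and $t=1-s$, do the following to a copy of the symbol $y_j$.
\begin{enumerate}
\item If the symbol is $1-x_j$, set $w=0$ with probability $\kappa/\mu$. If it is $x_j$, erase it with probability $1-\bmu/\mu$.
\item According as the symbol is now `?', $1-x_j$ or $x_j$, multiply $w$ by
\[
\frac{t(1-\nu)}{1-\bmu},\qquad\frac{t\nu}{\bmu}\qquad\text{or}\qquad\frac{t\nu+s}{\bmu}.
\]
In the last case, erase the symbol with probability $1-\nu/(t\nu+s)$. Let $z_j$ be the resulting symbol, XORed with $x_j$ if it is visible.
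\item If $j$ is marked, round $w$ at level $\chi^jW_j$, where $W_j=(\xi/\Lambda_j)^\gamma$.
\end{enumerate}
The sample is \emph{alive} at $x$ if $w>0$.

For a hidden string $a$, let $\lambda_x(a)=\prod_{j\le i:\,a_j\ne x_j}(1-\kappa)(1-s_j)$. Define $f_x(a)$ recursively, starting from $1$. At position $j$, multiply by $A(s_j)$ if $a_j=x_j$ and by $1-s_j$ otherwise; then add $W_j$ if $j$ is marked.

\begin{claim}\label{cl:filter}
Let $z'$ be a lossy copy of $(a_1,\dots,a_i)\oplus x$ at rate $\nu$. For every function $g$,
\[
\E[w\,g(z)\mid a]=\lambda_x(a)\,\E g(z'),\qquad\text{and}\qquad\E[w^2\mid a]\le\chi^i\lambda_x(a)f_x(a).
\]
\end{claim}

\begin{proof}
Given $a$, steps 1 and 2 act independently on the positions. Suppose $a_j\ne x_j$. The sample survives step 1 with probability $1-\kappa$, and given this the symbol is visible with probability $\bmu$. So the expected factors on the events $z_j=1$ and $z_j={?}$ are $(1-\kappa)t\nu$ and $(1-\kappa)t(1-\nu)$. The second moment of the factor is $(1-\kappa)t^2\chi$.

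Suppose $a_j=x_j$. The expected factors on the events $z_j=0$ and $z_j={?}$ are $\nu$ and $t(1-\nu)+(t\nu+s-\nu)=1-\nu$. The second moment is $\chi t^2+(2ts\nu+s^2)/\bmu=\chi A(s)$. Step 3 preserves conditional means and accounts for the terms $W_j$.
\end{proof}

Define
\[
L_x=\sum_a\pi(a)\lambda_x(a),\qquad V_x=\sum_a\pi(a)\lambda_x(a)f_x(a),
\]
and let $L_x^b$ and $V_x^b$ be the same sums over the strings with $a_{i+1}=b$. Let $f_x^*$ be the value of $f_x$ on strings that begin with $x$. Then
\begin{equation}\label{eq:floor}
L_x^b\ge\pi(xb),\qquad V_x^b/f_x^*\ge\pi(xb).
\end{equation}
Our potential is
\[
\Psi(L,V)=L^{2\rho}e^{\gamma\beta},\qquad\text{where }\beta=(VL^{2\rho-2})^{1/\gamma}.
\]
It is nondecreasing in both arguments. The factor $L^{2\rho}$ will control the number of live samples, and $\beta$ will control the variance of our estimates. Write $\Psi_x$ and $\beta_x$ for the values at $(L_x,V_x)$. Apart from rounding, the child $xb$ with strength $s=1-t$ has potential
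\[
\Psi_x^b(s)=\Psi\big(L_x^b+(1-\kappa)tL_x^{1-b},\ A(s)V_x^b+(1-\kappa)t^2V_x^{1-b}\big).
\]
Let $\Delta_x^b=L_x^{1-b}/L_x+\beta_xV_x^{1-b}/V_x$. Since $\gamma(v^{1/\gamma}-1)\le v-1$ for $v\ge0$,
\begin{equation}\label{eq:drift}
\Psi_x^b(0)\le\big(1-\kappa L_x^{1-b}/L_x\big)\exp\big(-\kappa\beta_xV_x^{1-b}/V_x\big)\Psi_x\le e^{-\kappa\Delta_x^b}\,\Psi_x .
\end{equation}
The next section proves the following dichotomy.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(i)] If $\rho=1$ or $c\le3$, then $\min_s\Psi_x^0(s)+\min_s\Psi_x^1(s)\le\chi\Psi_x$ whenever $L_x,V_x>0$.
\item[(ii)] If $c\ge3$, then $\chi\ge e^{u(\theta)}$.
\end{enumerate}
\end{lemma}

\subsection{The Algorithm}

Assume for now that $\rho=1$ or $c\le3$. This includes all $n>\ell^2$, where $c=1$. Let $K=C\ell^6\ln2n$ for a large constant $C$, and draw $M=NK\ell^{O(1)}$ samples. The \emph{grid} consists of $1$ and the multiples of $\xi$ in $[0,1]$. Starting at the root, process each created node $x$ of length less than $n$ as follows.
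\begin{itemize}
\item From the live samples, estimate $\pi(xb)$, $L_x^b$ and $V_x^b/f_x^*$ for $b=0,1$, as in Claim~\ref{cl:est} below. Replace negative estimates by $0$. Estimate all other quantities by substitution.
\item Create the child $xb$ if the estimate of $\pi(xb)$ is at least $\eps/2$. Leave it unmarked if the estimate of $\Delta_x^b$ is at most $\kappa/2$.
\item Otherwise mark it. Its strength minimizes the estimate of $\Psi_x^b(s)$ over the grid. Its scale is the least power of two that exceeds $3/2$ times the estimate of $L_{xb}$.
\item For each created child, apply steps 1--3 to the live samples and pass on the survivors.
\end{itemize}
Output the created nodes of length $n$ with their estimated probabilities. Each pair of a sample and a node has its own independent coins, tossed when they are needed.

The tree depends on the samples, so we take a union bound over all nodes that could reasonably occur. Let $J(x)$ be the number of marked positions of $x$.

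\begin{definition}
A node is \emph{regular} if the following hold for it and for each of its ancestors, denoted $x$.
\begin{enumerate}
\item[(1)] $\pi(x)\ge\eps/4$ and $\Psi_x\le\exp(\gamma-J(x)\kappa^2/4)$.
\item[(2)] If $x$ is marked and is not the root, its strength is on the grid and its scale lies in $[L_x,4L_x]$.
\item[(3)] If $x=x'b$ is unmarked, then $\Delta_{x'}^b\le2\kappa/3$.
\end{enumerate}
\end{definition}

The root is regular, and regularity does not depend on the samples. Since $L_x\ge\pi(x)$, condition (1) gives
\begin{equation}\label{eq:reg}
\beta_x=O(\ell),\qquad J(x)=O(\ell^5).
\end{equation}
Since $\Delta_x^0+\Delta_x^1\ge1$, condition (3) determines each unmarked bit from what precedes it. So a regular node is determined by its length and its marked positions, with their bits and labels. Hence there are at most $e^K$ regular nodes.

\begin{claim}\label{cl:est}
With probability at least $1-\eps/n$, the following hold at every regular node $x$. All six estimates have error at most $\xi\eps$. If $x$ is marked, at most $\ell^{O(1)}ML_x^{2\rho}\chi^{-|x|}+O(K)$ samples are alive at $x$.
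\end{claim}

\begin{proof}
Let $i=|x|$. Each of the six quantities has the form
\[
\E_S\sum_a\pi(a)\lambda_x(a)\,\one[a_S=x_S,\ a_{i+1}=b].
\]
For $\pi(xb)$ take $S=\{1,\dots,i\}$, and for $L_x^b$ take $S=\emptyset$. For $V_x^b/f_x^*$ we need a random set with $\Pr[a_S=x_S]=f_x(a)/f_x^*$. Build it by following the recursion for $f_x$. At each marked position $j$, add $j$ to $S$ with probability $1-(1-s_j)/A(s_j)$, and then empty $S$ with probability $W_j/f^*_{x_1\cdots x_j}$.

Let $x'$ be the last marked node on the path to $x$, possibly $x$ itself, and let $\Lambda$ be its scale. Unmarked steps increase neither $L$ nor $V$. So $L_x\le\Lambda$ and $V_x\Lambda^{2\rho-2}=O(\beta_{x'}^\gamma)=\ell^{O(1)}$.

Put $\delta=\xi\eps/(4\Lambda)<1$. If $n\le\ell^2$, let $g$ be the $\delta$-local inverse of Lemma~\ref{lem:inv} for length $|S|$. If $n>\ell^2$, use Fact~\ref{fact:psw} with $D=\lceil\ell^4\rceil$, applied to the number of visible ones and extended by zero. In the latter case, a string with more than $D$ disagreements with $x$ has $\lambda_x(a)\le e^{-\ell^2}$, which is negligible because $\|g\|_\infty\le\eps^{-O(1)}$.

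For each sample draw a fresh $S$ and form $w\,g(z_S)\one[y_{i+1}=b]/\mu$. By Claim~\ref{cl:filter}, this statistic has bias at most $\xi\eps/2$. Its second moment is at most
\[
\ell^{O(1)}\chi^nV_x\,H^{2n}(\Lambda/\eps)^{2\rho-2}\le\ell^{O(1)}\eps^2N,
\]
by \eqref{eq:budget}. Split the samples into $\Theta(K)$ groups of size $N\ell^{O(1)}$ and take the median of the group means. Its error exceeds $\xi\eps$ with probability at most $e^{-3K}$.

If $x$ is marked, a sample is alive at $x$ with probability at most $L_x\chi^{-i}(\Lambda/\xi)^\gamma\le\ell^{O(1)}L_x^{2\rho}\chi^{-i}$. A Chernoff bound gives the stated count except with probability $e^{-3K}$. A union bound over the regular nodes completes the proof.
\end{proof}

Dead samples contribute zero to these statistics. For a live sample we store its weight, the numbers of zeros and ones in $z$, and the symbols of $z$ at the marked positions. There are $O(\ell)$ possible scales, so all the functions $g$ can be tabulated in time $\ell^{O(1)}$. Processing a regular node thus costs $\ell^{O(1)}$ operations per live sample, plus $\ell^{O(1)}K$.

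\begin{claim}\label{cl:tree}
On the event of Claim~\ref{cl:est}, every created node is regular. Moreover, $\sum L_x^{2\rho}\chi^{-|x|}=O(\ell^5)$, where the sum is over the created marked nodes.
\end{claim}

\begin{proof}
Let $x$ be regular and let $xb$ be created. Then $\pi(xb)\ge\eps/4$. By \eqref{eq:floor}, the quantities $L_x$, $V_x$ and both arguments of $\Psi_x^b(s)$ are estimated with relative error $O(\xi)$. In particular condition (2) holds for $xb$. The value of $\beta$ at the arguments of $\Psi_x^b(s)$ is $O(\beta_x)=O(\ell)$. So $\Delta_x^b$ and $\ln\Psi_x^b(s)$ are estimated with additive error $O(\xi\ell)=O(\ell^{-5})$.

If $xb$ is unmarked, it follows that $\Delta_x^b\le2\kappa/3$. Also $\Psi_{xb}=\Psi_x^b(0)\le\Psi_x$, so $xb$ is regular.

If $xb$ is marked, then $\Delta_x^b\ge\kappa/3$. Raising $s$ to the next grid point does not increase the first argument of $\Psi_x^b(s)$, and it multiplies the second by at most $1+O(\xi)$. Rounding with a scale $\Lambda\ge L_{xb}$ adds $(\xi L_{xb}/\Lambda)^\gamma\le\xi^\gamma$ to $\beta^\gamma$, and hence at most $\xi$ to $\beta$. So for some constant $C'$,
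\begin{equation}\label{eq:greedy}
\Psi_{xb}\le e^{C'\ell^{-5}}\min_s\Psi_x^b(s).
\end{equation}
By \eqref{eq:drift} and $\kappa^2=\ell^{-4}$, this is at most $e^{-\kappa^2/4}\Psi_x$. So $xb$ is regular in this case too.

Next we show that the number $\Psi_x\chi^{-|x|}\exp(-C'\ell^{-5}J(x))$ is at least the sum of the corresponding numbers at the created children of $x$. If all these children are marked, this follows from \eqref{eq:greedy} and Lemma~\ref{lem:split}(i). Suppose that $xb$ is unmarked, and put $p=L_x^{1-b}/L_x$ and $p'=V_x^{1-b}/V_x$. Then $p+\beta_xp'\le2\kappa/3$, so
\[
\Psi_{xb}\le(1-\kappa p)\Psi_x,\qquad\Psi_x^{1-b}(1)\le p^2e^{A(1)\beta_xp'}\,\Psi_x\le\kappa p\,\Psi_x .
\]
The other child, if it is created, is marked and satisfies \eqref{eq:greedy}. This gives the assertion.

Together with \eqref{eq:reg}, it shows that $\sum L_x^{2\rho}\chi^{-|x|}=O(1)$ over any antichain of created nodes. The marked nodes with a given value of $J$ form an antichain, and there are $O(\ell^5)$ values.
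\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose first that $\rho=1$ or $c\le3$, and that the event of Claim~\ref{cl:est} holds. Every prefix of probability at least $\eps$ is created, and all estimates are accurate. So the output is correct.

Each level has at most $4/\eps$ nodes. Each marked node starts a single path of at most $n$ unmarked nodes, along which the set of live samples can only shrink. By Claims~\ref{cl:est} and~\ref{cl:tree}, the total time is
\[
\ell^{O(1)}(nM+nK/\eps)=nN\ell^{O(1)}\log2n .
\]
We stop the algorithm if it exceeds this bound.

It remains to treat $\rho>1$ and $c>3$. Then $n\le\ell^2$ and $e^{nu(\theta)}=1/\eps$, so $\chi^n\ge1/\eps$ by Lemma~\ref{lem:split}(ii). In this case a single rounding is enough. Erase each sample down to rate $\bmu$. If $m$ symbols remain, give it weight $(\nu/\bmu)^m((1-\nu)/(1-\bmu))^{n-m}$. This likelihood ratio simulates rate $\nu$, and it has mean $1$ and second moment $\chi^n$. Round it at level $\chi^n$. The second moment is now at most $2\chi^n$, and a sample survives with probability at most $\eps$.

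By Lemma~\ref{lem:inv} and \eqref{eq:budget}, medians of means over $M=N\ell^{O(1)}$ samples estimate the probabilities of all prefixes to within $\eps/4$, except with probability $\eps/(2n)$. Here we take a union bound over the fewer than $2^{n+1}$ prefixes. Except with the same probability, only $O(\eps M)$ samples survive. Now extend exactly those prefixes whose estimate is at least $\eps/2$. We examine $O(n/\eps)$ prefixes and compare each only with the survivors, so the time is $M\ell^{O(1)}$.
\end{proof}

\section{Proof of Lemma \ref{lem:split}}\label{sec:split}

We reduce part (i) to an inequality for a function of one variable. Write $z_+=\max\{z,0\}$. For $\beta>0$ let
\[
\Phi(Y)=\begin{cases}Y^2e^{-\beta}&\text{if }0\le Y\le1,\\[2pt]\exp\big(-(1+\beta-Y)_+^2/\beta\big)&\text{if }Y\ge1.\end{cases}
\]

\begin{claim}\label{cl:phi}
If $0\le\eta<1$, $Y_0,Y_1\ge0$ and $Y_0+Y_1=1+\beta+\beta\eta$, then $\Phi(Y_0)+\Phi(Y_1)\le1/(1-\eta^2)$.
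\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{eq:star}
e^{-z}+e^{-1/(z+z^2)}\le1\qquad(z>0).
\end{equation}
With $v=1/(z+z^2)$, this says that $(e^z-1)(e^v-1)\ge1$. If $z\le1$, then $zv\ge1/2$. As $e^z-1\ge ze^{z/2}$, the product is at least $zv\,e^{\sqrt{zv}}\ge\frac12e^{1/\sqrt2}>1$. If $z\ge1$, then $v\le1/2$, and Taylor's series gives
\[
\frac{e^z-1}z\ge1+z-\frac{z(2-z)(6+z)}{24}\ge1+z-\frac{2}{5z}=(1+z)\Big(1-\frac{2v}5\Big).
\]
The second inequality is clear for $z\ge2$, and for $z\le2$ it follows from $z^2(2-z)\le32/27$. So the product is at least $(1-2v/5)(1+v/2)\ge1$.

Now assume $Y_0\ge Y_1$. We may also assume $Y_0\ge1$, since otherwise raising $Y_0$ to $1$ at the expense of $Y_1$ increases $Y_0^2+Y_1^2$. Put $X_b=(1+\beta-Y_b)/\sqrt\beta$ and $\zeta=(X_0)_+^2+\eta^2$. Then $Y_1=X_0\sqrt\beta+\eta\beta$, so Cauchy--Schwarz gives $\zeta\ge Y_1^2/(\beta+\beta^2)$. Also $\Phi(Y_0)\le e^{-\zeta}+\eta^2$. In the first two cases below we show that $\Phi(Y_1)\le1-e^{-\zeta}$, so the sum is at most $1+\eta^2\le1/(1-\eta^2)$.

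\emph{Case 1: $Y_1\le1$.} By concavity and \eqref{eq:star}, $1-e^{-\zeta}\ge Y_1^2(1-e^{-1/(\beta+\beta^2)})\ge Y_1^2e^{-\beta}$.

\emph{Case 2: $Y_1>1$ and $X_1\ge1.3$.} Then $\sqrt\beta\ge X_1$, and $\sqrt\zeta$ is at least the value at $z=\sqrt\beta$ of
\[
\frac{1+z^2-X_1z}{z\sqrt{1+z^2}} .
\]
The derivative of this function has the sign of $z^2(X_1z-1)-1$, which is positive for $z\ge X_1\ge1.3$. Evaluating at $z=X_1$ gives $\zeta\ge1/(X_1^2+X_1^4)$. By \eqref{eq:star}, $1-e^{-\zeta}\ge e^{-X_1^2}=\Phi(Y_1)$.

\emph{Case 3: $Y_1>1$ and $X_1<1.3$.} For all $z\le1.3$ we have $\exp(-z_+^2)\le\frac76-\frac34z$. This is clear for $z\le0.2$. On $[0.2,1/\sqrt2]$ the left side is concave, and its tangent $e^{-1/4}(\frac32-z)$ at $z=\frac12$ lies below the right side. On $[1/\sqrt2,1.3]$ the left side is convex, and at the right endpoint $e^{-1.69}<0.19<\frac76-\frac34\cdot1.3$.

Put $\sigma=\sqrt{1-\eta}$. Then $X_0\le X_1$ and $X_0+X_1=(1+\beta\sigma^2)/\sqrt\beta\ge2\sigma$. So the sum is at most $\frac73-\frac32\sigma$. Finally,
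\[
\frac1{1-\eta^2}+\frac32\sigma=\frac1{2\sigma^2}+\frac1{2(2-\sigma^2)}+\frac32\sigma
\]
is convex in $\sigma\in(0,1]$. At $\sigma=0.8$ its value exceeds $2.348$ and its slope lies in $(-0.03,0)$. So it exceeds $7/3$ throughout.
\end{proof}

\begin{claim}\label{cl:mild}
If $\rho=1$ or $c\le3$, then $h\le2\rho-1$ and $\Gamma\le\rho^2$.
\end{claim}

\begin{proof}
If $\rho=1$, then $h=\Gamma=1$. Suppose $c\le3$, so that $\phi<2$. Let $\tau=(\rho-1)/(\rho+1)$, and note that $\tau\le\frac12\ln\rho$. Since $\coth z-1/z\le z/3$,
\[
\ln\frac h\rho=\int_\theta^{\rho\theta}\Big(\coth z-\frac1z\Big)dz\le\frac{(\rho^2-1)\theta^2}6=\frac{\tau\phi^2}6\le\frac{2\tau}3 .
\]
Hence $h\le\rho2^\tau\le\rho(1+\tau)\le2\rho-1$, and also $h\le\rho^{4/3}$. Next,
\[
\frac{1+ch}{c+h}\le\frac{1+3h}{3+h}\le\sqrt h,
\]
where the last step is equivalent to $(\sqrt h-1)^3\ge0$. By \eqref{eq:ids}, $\Gamma\le h^{3/2}\le\rho^2$.
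\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}(i)]
By monotonicity we may drop the factors $1-\kappa$ from $\Psi_x^b(s)$. Write $\beta=\beta_x$. For a fixed $b$ put
\[
q=L_x^b/L_x,\qquad q'=V_x^b/V_x,\qquad Z=\frac\beta\rho\big(\alpha q'+(\rho-1)q\big),\qquad Y_b=q+Z .
\]
Then $Y_0+Y_1=1+\beta+\beta\eta$ with $\eta=(\alpha-1)/\rho$. By \eqref{eq:ids} and Claim~\ref{cl:mild}, $\eta^2\le1-1/\chi$. By Claim~\ref{cl:phi}, it is therefore enough to find $s$ with $F:=\Psi_x^b(s)/\Psi_x\le\Phi(Y_b)$.

With strength $s$, the two arguments of $\Psi$ are multiplied by
\[
m_1=1-s(1-q)\qquad\text{and}\qquad m_2=q'A(s)+(1-q')(1-s)^2\le1+2s(\alpha q'-1)+\Gamma s^2 .
\]
Thus
\[
F=m_1^{2\rho}\exp\Big(\gamma\beta\big((m_2m_1^{2\rho-2})^{1/\gamma}-1\big)\Big).
\]

Suppose $Y_b\ge1$. The weighted AM--GM inequality gives $\gamma(m_2m_1^{2\rho-2})^{1/\gamma}\le m_2+(2\rho-2)m_1$. Using also $\ln m_1\le m_1-1$ and $\Gamma\le\rho^2$, we get
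\[
\ln F\le-2\rho s(1+\beta-Y_b)+\beta\rho^2s^2 .
\]
The choice $s=(1+\beta-Y_b)_+/(\rho\beta)\in[0,1]$ gives $F\le\Phi(Y_b)$.

Suppose $Y_b\le1$, and take $s=1$. Then $m_1=q$ and $m_2=2\alpha q'\cdot(1+h)/2$. By AM--GM and concavity,
\[
\gamma\beta(m_2m_1^{2\rho-2})^{1/\gamma}\le2\rho Z\Big(\frac{1+h}2\Big)^{1/\gamma}\le2\rho Z+\frac{\beta(\alpha+\rho-1)(h-1)}\gamma .
\]
Recall that $\alpha(h-1)=\Gamma-1$. By Claim~\ref{cl:mild},
\[
(\alpha+\rho-1)(h-1)\le\rho^2-1+2(\rho-1)^2\le\gamma(\gamma-1).
\]
So $F\le(qe^Z)^{2\rho}e^{-\beta}$. Since $ze^{-z}$ increases on $[0,1]$, we have $qe^Z=qe^{Y_b-q}\le Y_b\le1$. Hence $F\le Y_b^2e^{-\beta}=\Phi(Y_b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}(ii)]
Let $k=\tanh\theta$ and $\tau=\tanh(\phi/2)$. Since $\phi\ge2\theta$ and $c\ge3$, we have $\tau\ge\max\{k,1/\sqrt2\}$. With $c'=\cosh(\phi-2\theta)$, the product formulas give
\[
\sinh\theta\sinh\rho\theta=\frac{c-c'}2,\qquad(\sinh\theta+\sinh\rho\theta)^2=(c-1)(1+c').
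\]
So \eqref{eq:ids} becomes
\[
\chi=1+\frac{c-1}{2c}(R-1)\ge\frac{2+R}3,\qquad\text{where}\quad R=\frac{1+c}{1+c'}=\frac{1-k^2}{(1-\tau k)^2}\ge1 .
\]
On the other hand $u(\theta)=\sum_{j\ge1}k^{2j}/(2j(2j-1))$, so $e^{u(\theta)}$ is a convex function of $k^2$. Its values at $k^2=0,\frac12,1$ are $1$, $1.318\ldots<\frac43$ and $2$. By comparison with chords, it suffices to show that $R\ge1+2k^2$ when $k^2\le\frac12$, and that $R\ge4k^2$ when $k^2\ge\frac12$.

For the second bound, $\tau\ge k$ gives $R\ge1/(1-k^2)\ge4k^2$. For the first, put $z=\sqrt2\,k\le1$. Then $R\ge(1-z^2/2)/(1-z/2)^2$, and
\[
1-\frac{z^2}2-(1+z^2)\Big(1-\frac z2\Big)^2=\frac{z(1-z)(4-3z+z^2)}4\ge0 .\qedhere
\]
\end{proof}

\section{Open Question}

Can lossy population recovery be solved in time exactly linear in the size of a smallest sufficient sample? Our upper and lower bounds differ by a factor $\ell^{O(1)}\log 2n$, and the exponent of $\ell$ grows as $\mu$ decreases. Part of the loss comes from estimating the potential accurately at every marked node, and part from the union bound that lets all nodes share their samples. Removing it seems to require choosing the strengths from much cruder information.

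\begin{thebibliography}{99}

\bibitem{BIMP} L.~Batman, R.~Impagliazzo, C.~Murray and R.~Paturi. Finding heavy hitters from lossy or noisy data. \emph{APPROX-RANDOM}, 2013.

\bibitem{DOS} A.~De, R.~O'Donnell and R.~Servedio. Sharp bounds for population recovery. arXiv:1703.01474, 2017.

\bibitem{DRWY} Z.~Dvir, A.~Rao, A.~Wigderson and A.~Yehudayoff. Restriction access. \emph{ITCS}, 2012.

\bibitem{FO} S.~Flammia and R.~O'Donnell. Pauli error estimation via population recovery. \emph{Quantum}, 2021. arXiv:2105.02885.

\bibitem{KS} R.~Koekoek and R.~Swarttouw. The Askey-scheme of hypergeometric orthogonal polynomials and its $q$-analogue. Report 98-17, Delft University of Technology, 1998.

\bibitem{MS} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. \emph{FOCS}, 2013. arXiv:1302.1515.

\bibitem{PSW} Y.~Polyanskiy, A.~T.~Suresh and Y.~Wu. Sample complexity of population recovery. \emph{COLT}, 2017. arXiv:1702.05574.

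\bibitem{PW} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem{WY} A.~Wigderson and A.~Yehudayoff. Population recovery and partial identification. \emph{FOCS}, 2012.

\bibitem{W21} C.~Williamson. Sharp indistinguishability bounds from non-uniform approximations. arXiv:2103.07842, 2021.

\bibitem{W26} C.~Williamson. Symmetric bounded indistinguishability: hypergeometric smoothing and Hahn polynomials. arXiv:2605.13771, 2026.

\end{thebibliography}

\end{document}
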